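\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}\newtheorem{example}[theorem]{Example}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\PP}{\mathbb P^1}
\numberwithin{equation}{section}
\title[S\'ark\"ozy's conjecture in fixed characteristic]
{S\'ark\"ozy's conjecture for all multiplicative subgroups\\in fixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11B30; Secondary 11P70, 11T06}
\keywords{finite field, multiplicative subgroup, additive decomposition, Stepanov method}

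\begin{document}
\begin{abstract}
Fix a prime $p$, and let $G$ be a finite multiplicative group in characteristic $p$ such that $G\cup\{0\}$ is not a field. We prove that
\[
 |A+B|\le\bigl(\tfrac34+o(1)\bigr)|G|\qquad(|G|\to\infty)
\]
whenever $A+B\subseteq G\cup\{0\}$ and $|A|,|B|\ge2$. There is no condition on the index of $G$, and the constant $3/4$ is best possible for odd $p$. This settles the generalized S\'ark\"ozy conjecture in every fixed characteristic: with finitely many exceptions, the only multiplicative subgroups that are sumsets are the multiplicative groups of subfields. The proof uses the base-$p$ digits of $|G|$ to force Stepanov polynomials to vanish identically, and then places large parts of $A$ and $B$ on a line over a subfield.
\end{abstract}
\maketitle

\section{Introduction}

A subset $G$ of a finite field has a \emph{nontrivial additive decomposition} if $G=A+B$ with $|A|,|B|\ge2$. S\'ark\"ozy \cite{Sar} conjectured that the quadratic residues modulo a large prime have no such decomposition. The generalized conjecture predicts the same for other multiplicative subgroups and other finite fields; see \cite{Shp,Yip}.

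Throughout, $p$ is a prime and
\[
 q=p^f,\qquad G\le\F_q^\times,\qquad t=|G|.
\]
For $f=1$ the problem was solved by Kalmynin \cite{Kal} and by Rudnev and Tyrrell \cite{RT}. Much less is known for $f>1$; see Table~\ref{tab}. In that case the statement needs an exception, since the multiplicative group of a subfield is usually a sumset. We show that in each characteristic this is the only large exception, and that every other large subgroup is far from being a sumset.

\begin{theorem}\label{thm:main}
For every prime $p$ and every $\varepsilon>0$ there is a number $t_0(p,\varepsilon)$ with the following property. Let $q$ be a power of $p$, let $G\le\F_q^\times$ have order $t\ge t_0(p,\varepsilon)$, and assume that $G\cup\{0\}$ is not a subfield. If
\[
 A+B\subseteq G\cup\{0\},\qquad |A|,|B|\ge2,
\]
then
\[
 |A+B|\le\bigl(\tfrac34+\varepsilon\bigr)t.
\]
\end{theorem}

The threshold does not depend on $q$. Thus the theorem applies equally to the squares and to subgroups that are tiny compared with the field they generate.

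\begin{corollary}\label{cor:iff}
Fix $p$. With finitely many exceptions, a finite subgroup of $\overline{\F}_p^{\,\times}$ has a nontrivial additive decomposition if and only if it is the multiplicative group of a field. In particular, if $f$ is large in terms of $p$, no proper subgroup of $\F_{p^f}^\times$ that generates $\F_{p^f}$ has such a decomposition.
\end{corollary}
\begin{proof}
There is at most one subgroup of each order, so necessity follows from the theorem. Conversely, let $L$ be a finite field with $|L|\ge5$. Choose $B\subset L$ with $|B|\in\{2,3\}$ prime to $p$, and put $A=L\setminus(-B)$. An element $z\in L$ is missing from $A+B$ exactly when $z-B=-B$, which means $z=0$. For the last assertion, $f$ is the order of $p$ modulo $t$, so $t\ge f$.
\end{proof}

Lev and Sonn \cite{LS} asked when the quadratic residues together with zero form a difference set. The theorem answers the corresponding question in fixed characteristic, with no assumption on the number of representations.

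\begin{corollary}
Fix $p$. If $t$ is sufficiently large and $G\cup\{0\}=A-A$ for some set $A$, then $G\cup\{0\}$ is a field.
\end{corollary}

\begin{example}\label{ex:sharp}
Let $q$ be odd and let $G$ be the group of nonzero squares. Take $c\in\F_q^\times$, $B=\{0,c\}$, and let $A$ be the largest set with $A+B\subseteq G\cup\{0\}$. A nonzero square $z$ is missing from $A+B$ exactly when $z-c$ and $z+c$ are both nonsquares. By Weil's bound there are $q/8+O(\sqrt q)$ such $z$. Hence $|A+B|=(\frac34+o(1))t$, and the constant in Theorem~\ref{thm:main} cannot be lowered.
\end{example}

\begin{remark}
Our proof gives no explicit value of $t_0$, and it is not uniform in $p$. It says nothing about families of nonprime fields whose characteristic grows quickly, such as the fields $\F_{p^3}$.
\end{remark}

\subsection{Notation}
The prime $p$ is fixed and $\K=\overline{\F}_p$. Powers of $p$ include $1$. For a subfield $L$, an \emph{$L$-line} is a set $x+yL$ with $x,y\in\K$ and $y\ne0$. A polynomial in two variables has \emph{bidegree at most $(I,J)$} if its degrees in the first and second variables are at most $I$ and $J$.

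We argue with sequences of examples in which $t\to\infty$, and we suppress the index. The symbols $O$, $o$, $\ll$, $\gg$ and $\asymp$ refer to such a sequence. Implied constants may depend on the sequence, but not on the term. We discard finitely many terms and pass to subsequences whenever convenient.

\section{Background and outline of proof}

\subsection{Earlier results and the role of the characteristic}
Shparlinski \cite{Shp} bounded the summands in a decomposition of a subgroup, and Shkredov \cite{Shk} excluded decompositions of small subgroups of prime fields. Using Stepanov's method, Hanson and Petridis \cite{HP} proved that
\begin{equation}\label{eq:HP}
 |A||B|\le t+|B\cap(-A)|
\end{equation}
if $G$ is a proper subgroup of $\F_p^\times$ and $A+B\subseteq G\cup\{0\}$. A decomposition forces equality in \eqref{eq:HP}, and the solutions in \cite{Kal,RT} analyze this equality. Further work on decompositions is due to Cochrane, Yip and Yoo \cite{CYY}. For recent progress on the related problem of Paley cliques, which we do not use, see \cite{Paley}.

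Yip \cite{Yip} extended \eqref{eq:HP} to $\F_q$ under the hypothesis that a certain binomial coefficient is nonzero modulo $p$, and deduced the conjecture for some families of large subgroups.

\begin{table}[htbp]
\centering\small
\caption{Selected results on nontrivial decompositions $G=A+B$ of proper subgroups.}\label{tab}
\begin{tabular}{@{}llll@{}}
\toprule
Field & Hypotheses & Conclusion & Reference\\
\midrule
$\F_p$ & $t$ large, $t\le p^{2/3-\varepsilon}$ & none exists & \cite{Shk}\\
$\F_p$ & none & $|A||B|=t$ & \cite{HP}\\
$\F_p$ & $t=(p-1)/2$ & none exists & \cite{Kal}\\
$\F_p$ & $t\ne4$ & none exists & \cite{RT}\\
$\F_q$ & a nonzero binomial coefficient & $|A||B|=t$ & \cite{Yip}\\
$\F_q$ & $t\ge t_0(p)$, $G\cup\{0\}$ not a field & none exists & Corollary~\ref{cor:iff}\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Why the prime-field arguments break down}
The proof of \eqref{eq:HP} uses a polynomial
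\[
 -1+\sum_{a\in A}c_a(X+a)^{t+|A|-1}
\]
whose coefficient of $X^t$ is $\binom{t+|A|-1}{t}$. In fixed characteristic this coefficient is usually zero. The whole polynomial can vanish, and \eqref{eq:HP} can fail.

\begin{example}\label{ex:sub}
Let $Q$ be odd and let $G$ be the group of nonzero squares in $\F_{Q^2}$. The sets $A=B=\F_Q$ satisfy $A+B\subseteq G\cup\{0\}$ and $|A||B|=2t+1$. There are also large examples that do not lie on a line. If $a^{Q+1}=b^{Q+1}=1$ and $a+b\ne0$, then $(a+b)^{Q-1}=1/(ab)$. Hence we may take $A=B=\{x:x^{(Q+1)/2}=1\}$.
\end{example}

We therefore cannot reduce to a case of equality. Instead we find structure in all pairs with $|A||B|\gg t$.

\subsection{Outline of proof}
The sets in Example~\ref{ex:sub} satisfy $x^Q=x$ and $x^Q=1/x$, respectively. Our main step shows that an equation of this kind is always present. It is convenient to replace $B$ by $-B$.

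\begin{proposition}\label{prop}
Let $(G,A,B)$ run through a sequence in which $G\le\K^\times$ has order $t$ and
\[
 A-B\subseteq G,\qquad |A|\to\infty,\qquad |A|=o(t),\qquad |A||B|\gg t.
\]
After passing to a subsequence, there are an integer $j$, a rational function $\phi\in\K(X)$, and subsets $A'\subseteq A$, $B'\subseteq B$ such that
\begin{enumerate}
\item $j\ne0$ and $p^{|j|}\le2t$;
\item $\phi'\ne0$ and $\deg\phi=O(1)$;
\item $|A'|\gg|A|$, $|B'|\gg|B|$, and $x^{p^j}=\phi(x)$ for all $x\in A'\cup B'$.
\end{enumerate}
\end{proposition}

Our auxiliary polynomials are sums of shifted powers, as in \cite{HP}. The device of making a Stepanov polynomial vanish identically, and then extracting a Frobenius relation, is due to Cochrane, Cochrane and Spencer \cite{CCS}, who used it to bound $|G+G|$ from below.

Here the vanishing comes from the low base-$p$ digits of $t$. We separate these digits from the rest of the exponent in $(a-b)^t=1$, which improves the count of conditions by an arbitrarily large constant factor. The resulting identities give a plane curve that is totally ramified over one of the two sets and highly ramified over the other. Such a curve has a component that is a graph, and this component supplies $\phi$.

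We deduce the theorem from the proposition in the next section. The rest of the paper proves the proposition.

\section{Proof of Theorem \ref{thm:main}}

We use two standard estimates for a finite field $L$. If $\Gamma\le L^\times$ has index $d$, the elements $b_1,\dots,b_k\in L$ are distinct, and $c_1,\dots,c_k\in L^\times$, then Weil's bound \cite[Theorem 5.41]{LN} gives
\begin{equation}\label{eq:weil}
 \bigl|\{x\in L:x-b_i\in c_i\Gamma\text{ for all }i\}\bigr|=|L|d^{-k}+O\bigl(k\sqrt{|L|}\bigr).
\end{equation}
Next, let $L_2$ be the quadratic extension of $L$, let $\chi$ be a nontrivial character of $L_2^\times$, and let $\theta,\theta'\in L_2\setminus L$ have different minimal polynomials over $L$. Katz's estimate \cite{Katz}, applied to the algebras $L_2$ and $L_2\times L_2$, gives
\begin{equation}\label{eq:katz}
 \Bigl|\sum_{x\in L}\chi(x-\theta)\Bigr|\le\sqrt{|L|},\qquad
 \Bigl|\sum_{x\in L}\chi(x-\theta)\overline{\chi(x-\theta')}\Bigr|\le3\sqrt{|L|}.
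\end{equation}

\begin{lemma}\label{lem:sp}
Let $\Gamma\le\K^\times$ be finite, let $x_1\ne x_2$ and $c_1c_2\ne0$, and put
\[
 \mathcal X=\{x\in\K:x-x_i\in c_i\Gamma\cup\{0\}\text{ for }i=1,2\}.
\]
\begin{enumerate}
\item If $L$ is a subfield and $[\Gamma:\Gamma\cap L]=\kappa$, then at most $\kappa^2$ points of $\mathcal X$ lie off the $L$-line through $x_1$ and $x_2$.
\item If $|\Gamma|\to\infty$ and $|\mathcal X|\gg|\Gamma|$, there is a subfield $L$ with $|L|\asymp|\Gamma\cap L|\asymp|\Gamma|$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The set $x_i+c_i\Gamma$ is covered by $\kappa$ of the $L$-lines through $x_i$. A point off the line through $x_1$ and $x_2$ is determined by the two lines joining it to these points.

(2) Each element of $(x_2-x_1)\Gamma$ has at least $|\mathcal X|-2$ representations in $c_1\Gamma-c_2\Gamma$. By Cauchy--Schwarz, the additive energy of $\Gamma$ is $\gg|\Gamma|^3$. The Balog--Szemer\'edi--Gowers theorem gives $Z\subseteq\Gamma$ with $|Z|\gg|\Gamma|$ and $|Z+Z|\ll|Z|$. Also $|ZZ|\le|\Gamma|\ll|Z|$. By the sum-product theorem of Bourgain, Katz and Tao \cite{BKT}, in the form of \cite[Theorem 2.55]{TV}, such a set has all but $O(1)$ of its elements in a dilate $yL$ of a subfield with $|L|\ll|Z|$. Since $\Gamma\cap yL$ is a coset of $\Gamma\cap L$, the claim follows.
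\end{proof}

\begin{lemma}\label{lem:mobius}
In Proposition~\ref{prop}, suppose also that $|A|\gg\sqrt t$. Then $\deg\phi=1$.
\end{lemma}
\begin{proof}
Suppose that $r=\deg\phi\ge2$. Let $\varsigma$ be the automorphism $x\mapsto x^{p^j}$ of $\K$, and put $\psi=\phi^\varsigma\circ\phi$, where $\varsigma$ acts on coefficients. Then $\varsigma^2x=\psi(x)$ on $A'\cup B'$. For $b\in B'$ define
\[
 g_0=X-b,\qquad g_1=\phi(X)-\phi(b),\qquad g_2=\psi(X)-\psi(b).
\]
The functions $\phi$ and $\psi$ are separable of bounded degree, and $|B'|\to\infty$. We can therefore choose $b$ so that each $g_i$ has $r^i$ simple zeros in $\K$, none of which is a pole of $\phi$. Some zero of $g_2$ is not a zero of $g_0g_1$, and some zero of $g_1$ differs from $b$. Comparing poles shows that the three functions $g_i'/g_i$ are linearly independent. Hence $\det\bigl((g_i'/g_i)(X_l)\bigr)\ne0$, and the map
\[
 \Pi(X_1,X_2,X_3)=\bigl(g_i(X_1)g_i(X_2)g_i(X_3)\bigr)_{i=0,1,2}
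\]
has a nonzero Jacobian of bounded degree.

The Jacobian vanishes at $O(|A'|^2)$ points of $A'^3$. Every other point is isolated in its fibre, so B\'ezout's theorem gives $|\Pi(A'^3)|\gg|A'|^3\gg t^{3/2}$. On the other hand, $\Pi(a_1,a_2,a_3)=(z,\varsigma z,\varsigma^2z)$ with $z=\prod_l(a_l-b)\in G$. Thus $|\Pi(A'^3)|\le t$, a contradiction.
\end{proof}

For the rest of this section suppose that Theorem~\ref{thm:main} is false. Ordering the summands and changing the sign of $B$, we obtain a sequence in which $t\to\infty$, the set $G\cup\{0\}$ is not a field, and
\begin{equation}\label{eq:standing}
 A-B\subseteq G\cup\{0\},\qquad |A-B|>\bigl(\tfrac34+\varepsilon\bigr)t,\qquad \alpha:=|A|\ge\beta:=|B|\ge2.
\end{equation}
In particular $\alpha\beta\gg t$ and $\alpha\gg\sqrt t$.

\begin{lemma}\label{lem:inside}
If $L$ is a subfield with $|G\cap L|\gg t$, then $G\subseteq L$.
\end{lemma}
\begin{proof}
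Put $\kappa=[G:G\cap L]=O(1)$. By Lemma~\ref{lem:sp}(1), the $L$-line through any two points of $B$ contains all but $\kappa^2$ points of $A$. Any two of these lines share two points, so they are all the same line $\ell$, and $B\subseteq\ell$. The set $(A\cap\ell)-B$ lies in a dilate of $L$, and so has at most $t/\kappa+1$ elements. If some $a\in A$ lies off $\ell$, the elements of $a-B$ are pairwise nonproportional over $L$, whence $\beta\le\kappa$. In either case $|A-B|\le t/\kappa+1+\kappa^3$, and \eqref{eq:standing} forces $\kappa=1$.
\end{proof}

\begin{lemma}\label{lem:small}
We have $\alpha=o(t)$.
\end{lemma}
\begin{proof}
Suppose that $\alpha\gg t$ on a subsequence. By Lemmas~\ref{lem:sp}(2) and~\ref{lem:inside}, $G$ has bounded index $d\ge2$ in the multiplicative group of a field $L$. Translate both sets so that $0\in B$. Then $A,B\subseteq L$. For each fixed $k\le\beta$, estimate \eqref{eq:weil} gives $\alpha\le(d^{1-k}+o(1))t$. Hence $\beta$ is bounded, and
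\[
 |A-B|\le\alpha\beta\le\bigl(\beta d^{1-\beta}+o(1)\bigr)t.
\]
We have $\beta d^{1-\beta}\le3/4$ unless $\beta=d=2$, and that case is Example~\ref{ex:sharp}. Both possibilities contradict \eqref{eq:standing}.
\end{proof}

\begin{lemma}\label{lem:line}
Let $A_1\subseteq A$ with $|A_1|\gg\alpha$. After passing to a subsequence, there are a finite field $\F_Q$ with $Q\le2t$ and an $\F_Q$-line that contains $B$ and $\gg\alpha$ points of $A_1$.
\end{lemma}
\begin{proof}
Choose $B_0\subseteq B$ of size $\lfloor\frac12\min(|A_1|,\beta)\rfloor$. By Lemma~\ref{lem:small}, Proposition~\ref{prop} applies to the disjoint sets $A_1\setminus B_0$ and $B_0$. By Lemma~\ref{lem:mobius}, the resulting $\phi$ is a M\"obius map. Put $Q=p^{|j|}$. Choose distinct $b_0,b_1,b_*\in B'$, and let $\gamma$ be the M\"obius map sending them to $0,1,\infty$. The map $\gamma^\varsigma\circ\phi\circ\gamma^{-1}$ fixes $0,1,\infty$, so it is the identity. Consequently
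\[
 \mathcal X:=\gamma(A')\subseteq\F_Q\setminus\{0,1\},\qquad |\mathcal X|\gg\alpha.
\]
Put $\widehat B=B\cup\{\infty\}$. If $\gamma(\widehat B)\subseteq\PP(\F_Q)$, then $\gamma^{-1}(\PP(\F_Q))$ contains $\infty$. Its finite points then form an $\F_Q$-line, and we are done. Suppose instead that some $\theta\in\gamma(\widehat B)$ lies outside $\PP(\F_Q)$.

Writing $\gamma(z)=u+v/(z-b_*)$, we find constants $c_b\ne0$ such that
\begin{equation}\label{eq:cross}
 \gamma(a)-\gamma(b)\in c_bG\cup\{0\}\qquad(a\in A\setminus\{b_*\},\ b\in\widehat B\setminus\{b_*\}).
\end{equation}
Thus $\mathcal X$ and $\mathcal X-1$ each lie in a coset of $\Gamma=G\cap\F_Q$. Also $\mathcal X-\theta$ lies in a coset of $G$, and its elements are pairwise nonproportional over $\F_Q$. Hence $|\Gamma|$ and $[G:\Gamma]$ are both at least $|\mathcal X|\gg\sqrt t$. It follows that
\[
 |\mathcal X|\asymp|\Gamma|\asymp\alpha\asymp\beta\asymp\sqrt t.
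\]
Lemma~\ref{lem:sp}(2) gives a field $L$ with $|L|\asymp|\Gamma\cap L|\asymp\sqrt t$. Intersecting it with $\F_Q$, we may assume that $L\subseteq\F_Q$. By Lemma~\ref{lem:sp}(1), the set $\mathcal X_1=\mathcal X\cap L$ has size $\gg|L|$.

If $\theta$ had degree at least three over $L$, the products $(x-\theta)(x'-\theta)$ with $x,x'\in\mathcal X_1$ would give $\gg t$ classes modulo $L^\times$ in one coset of $G$. This is impossible because $[G:G\cap L]\ll\sqrt t$. So $\theta\in L_2$. The quotients $(x-\theta)/(x'-\theta)$ now show that
\[
 |G\cap L_2|\ge|\mathcal X_1|\,|G\cap L|\gg t.
\]
By Lemma~\ref{lem:inside}, $G$ is a subgroup of $L_2^\times$, of bounded index $d\ge2$. All differences of points of $A\cup B$ lie in $L_2$, so $\gamma(A\cup\widehat B)\subseteq\PP(L_2)$. Let $\chi$ be a character of $L_2^\times$ with kernel $G$.

For $\Theta\subseteq L_2\setminus L$ and complex numbers $\omega_\eta$ of modulus one, \eqref{eq:katz} gives
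\begin{equation}\label{eq:moment}
 \sum_{x\in L}\Bigl|\sum_{\eta\in\Theta}\omega_\eta\chi(x-\eta)\Bigr|^2\le2|\Theta||L|+3|\Theta|^2\sqrt{|L|}.
\end{equation}
First take $\Theta=\gamma(B)\setminus\PP(L)$. By \eqref{eq:cross} we can choose the $\omega_\eta$ so that the inner sum equals $|\Theta|$ for every $x\in\mathcal X_1$. Hence $|\Theta|=O(1)$, and $|\gamma(B)\cap L|\gg|L|$. Next take $\Theta=\gamma(A)\setminus\PP(L)$ and $\omega_\eta=1$. By \eqref{eq:cross} the inner sum has modulus $|\Theta|$ for every $x\in\gamma(B)\cap L$, so again $|\Theta|=O(1)$.

Thus all but $O(1)$ points of $\gamma(A)$ are elements $x\in L$ for which $x-\theta$ lies in a fixed coset of $G$. The first estimate in \eqref{eq:katz} gives $\alpha\le|L|/d+O(\sqrt{|L|})$. Therefore $|A-B|\le\alpha^2\le(1+o(1))t/d$, contrary to \eqref{eq:standing}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Proposition~\ref{prop}]
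Let $\ell$ be any line supplied by Lemma~\ref{lem:line}. If $|G\cap\F_Q|\gg t$, then $G\subseteq\F_Q$ by Lemma~\ref{lem:inside}. Since $Q\le2t$, this gives $G=\F_Q^\times$, which is excluded. Hence
\begin{equation}\label{eq:few}
 |(A\cap\ell)-B|\le|G\cap\F_Q|+1=o(t).
\end{equation}

Apply this first with $A_1=A$. Then $|G\cap\F_Q|\gg\alpha$, and by \eqref{eq:few} some $a\in A$ lies off $\ell$. The elements of $a-B$ are pairwise nonproportional over $\F_Q$, so $[G:G\cap\F_Q]\ge\beta$. We conclude that $\alpha\beta\ll t$.

Now choose one representation $a-b$ of each element of $A-B$. Let $w(a)\le\beta$ be the number of chosen representations that use $a$, and put
\[
 A_1=\{a\in A:w(a)\ge t/(4\alpha)\}.
\]
By \eqref{eq:standing} we have $\sum_{a\in A_1}w(a)\ge t/2$, so $|A_1|\ge t/(2\beta)\gg\alpha$. The line $\ell$ that Lemma~\ref{lem:line} attaches to this set satisfies
\[
 |(A\cap\ell)-B|\ge\sum_{a\in A_1\cap\ell}w(a)\gg t,
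\]
which contradicts \eqref{eq:few}.
\end{proof}

\section{Preliminary lemmas}

The Hasse derivative $D^{(i)}\Phi(Y)$ is the coefficient of $T^i$ in $\Phi(Y+T)$. Thus $(Y-y)^\mu$ divides $\Phi$ exactly when $D^{(i)}\Phi(y)=0$ for all $i<\mu$. We say that $F(X,Y)$ has \emph{order at least $\mu$} at $(x,y)$ if $(Y-y)^\mu$ divides $F(x,Y)$.

\begin{lemma}\label{lem:bezout}
Let $\mathcal V\subseteq\K[X,Y]$ be a set of polynomials of bidegree at most $(I,J)$, with greatest common divisor $H$. Let $(x_i,y_i)$ be distinct points at which $H$ does not vanish. If every member of $\mathcal V$ has order at least $\mu_i$ at $(x_i,y_i)$, then $\sum_i\mu_i\le2IJ$.
\end{lemma}
\begin{proof}
We may assume that $H\ne0$. Since $\K$ is infinite, the span of the quotients $F/H$, for $F\in\mathcal V$, contains coprime polynomials $F_1$ and $F_2$. Both lie in each ideal $(X-x_i,(Y-y_i)^{\mu_i})$. Hence $\sum\mu_i\le\dim\K[X,Y]/(F_1,F_2)$, and this is at most $2IJ$ by B\'ezout's theorem on $\PP\times\PP$.
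\end{proof}

The next lemma produces the function $\phi$ in every case of the proof.

\begin{lemma}\label{lem:graph}
Let $F(X,Y)\ne0$ have bidegree at most $(I,J)$. Let $u,v$ be powers of $p$, let $h\ge1$ be an integer, and let $\mathcal S,\mathcal T\subseteq\K$ be finite. Assume that
\begin{enumerate}
\item[(i)] for $z\in\mathcal S$, the polynomial $F(X,z^v)$ is nonzero and has no root other than $z^u$;
\item[(ii)] for $z\in\mathcal T$, the polynomial $F$ has order at least $h$ at $(z^u,z^v)$;
\item[(iii)] $J\le\Delta h$, $|\mathcal S|>10\Delta$ and $|\mathcal T|\ge8\Delta(I+1)$ for some $\Delta\ge1$.
\end{enumerate}
Then there are powers $k\le I$ and $g\le J$ of $p$, and a rational function $\psi$ with $\psi'\ne0$ and $\deg\psi\le2\Delta$, such that the numerator of $X^k-\psi(Y^g)$ is an irreducible factor of $F$. Moreover,
\begin{equation}\label{eq:graph}
 z^{uk}=\psi(z^{vg})
\end{equation}
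for all but at most $2\Delta$ elements of $\mathcal S$, and for at least $|\mathcal T|/(4\Delta)$ elements of $\mathcal T$.
\end{lemma}
\begin{proof}
Write the factorization of $F$ as
\[
 F=F_0(X)\prod_{i\ge1}F_i(X,Y^{g_i})^{n_i},
\]
where each $F_i(X,Y^{g_i})$ is irreducible, $g_i$ is a power of $p$, and $\partial F_i(X,W)/\partial W\ne0$. Put $J_i=\deg_WF_i$, so that $\sum n_ig_iJ_i\le J$. Discard the at most $I$ elements $z\in\mathcal T$ with $F_0(z^u)=0$. The number $T$ of remaining elements satisfies $T\ge|\mathcal T|/2\ge4\Delta(I+1)$.

For each remaining $z$, let $\mu_i(z)$ be the multiplicity of $z^{vg_i}$ as a root of $F_i(z^u,W)$. Let $N_i$ count those $z$ with $\mu_i(z)\ge1$. Lemma~\ref{lem:bezout}, applied to $F_i$ and $\partial F_i/\partial W$, gives $\sum_z\mu_i(z)\le N_i+2IJ_i$. By (ii),
\[
 hT\le\sum_in_ig_iN_i+2IJ\le\sum_in_ig_iN_i+\tfrac12hT.
\]
Thus $\sum n_ig_iN_i\ge JT/(2\Delta)$, and some $i$ has $N_i\ge J_iT/(2\Delta)$. Fix this $i$ and put $g=g_i$. Since $N_i\le T$, we have $J_i\le2\Delta$. Also $N_i\ge|\mathcal T|/(4\Delta)\ge2$, so $F_i$ involves $X$.

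Write $F_i=K(X^k,W)$, where $k$ is a power of $p$ and $\partial K(Z,W)/\partial Z\ne0$. Let $r=\deg_ZK$. For all but at most $J_i$ elements $z\in\mathcal S$, the polynomial $K(Z,z^{vg})$ has degree $r$, and by (i) it is then a multiple of $(Z-z^{uk})^r$. Apply Lemma~\ref{lem:bezout} to $K$ and $\partial K/\partial Z$, with the variables interchanged. This gives
\[
 (r-1)(|\mathcal S|-J_i)\le2rJ_i.
\]
If $r\ge2$, then $|\mathcal S|\le5J_i\le10\Delta$, contrary to (iii). Hence $K=\psi_2(W)Z-\psi_1(W)$ with $\psi_1,\psi_2$ coprime. Their derivatives do not both vanish, so $\psi=\psi_1/\psi_2$ has nonzero derivative. It has degree $J_i$ and satisfies \eqref{eq:graph} at the stated points.
\end{proof}

\section{Proof of Proposition \ref{prop}: initial setup}\label{sec:setup}

From now on $(G,A,B)$ is a sequence as in Proposition~\ref{prop}. Put $\alpha=|A|$ and $\beta=|B|$, and fix a constant $\lambda\ge1$ with $t\le\lambda\alpha\beta$. Then $\alpha,\beta\to\infty$, $\alpha=o(t)$, and
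\[
 (a-b)^t=1\qquad(a\in A,\ b\in B).
\]

We shall apply Lemma~\ref{lem:graph} with $\mathcal S$ and $\mathcal T$ equal, in one order or the other, to subsets of $A$ and $B$ of sizes $\gg\alpha$ and $\gg\beta$. We shall always have
\begin{equation}\label{eq:check}
 J\ll h,\qquad I=o(|\mathcal T|),
\end{equation}
so that (iii) holds with a constant $\Delta$. Taking $vg$-th roots in \eqref{eq:graph} gives $z^{p^j}=\phi(z)$, where
\begin{equation}\label{eq:j}
 p^j=\frac{uk}{vg},\qquad k\le I,\quad g\le J.
\end{equation}
Parts (2) and (3) of the proposition then hold. In each application it remains to check part (1) from \eqref{eq:j}.

Pass to a subsequence on which $t$ converges in $\mathbb Z_p$. The limit $t_\infty$ is a unit, since $p\nmid t$. We distinguish two cases according to whether $t_\infty$ is a positive integer. In Sections~\ref{sec:aux} and~\ref{sec:pos} we assume that it is not.

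Under this assumption, infinitely many base-$p$ digits of $-t_\infty$ differ from $p-1$. For a power $R>1$ of $p$, let $e\in(0,R)$ be the residue of $-t_\infty$ modulo $R$. Let $M$ be the number of $i$ for which $\binom ei\not\equiv0\pmod p$. By Lucas's theorem, $M=\prod_i(e_i+1)$, where the $e_i$ are the digits of $e$. Therefore
\begin{equation}\label{eq:gain}
 R/M\to\infty\quad\text{as }R\to\infty.
\end{equation}

\section{Constructing the auxiliary polynomials}\label{sec:aux}

Fix a power $R$ of $p$, independent of the term of the sequence, with $R/M\ge5\lambda$. Eventually $t+e=RN$ for an integer $N$, and so
\begin{equation}\label{eq:split}
 (a^R-b^R)^N=(a-b)^e\qquad(a\in A,\ b\in B).
\end{equation}
Put $S=\lfloor\alpha/M\rfloor-2$. The polynomial identities
\begin{equation}\label{eq:c}
 \sum_{a\in A}c_a(a-X)^ea^{Ri}=0\qquad(0\le i\le S)
\end{equation}
impose at most $M(S+1)<\alpha$ linear conditions on $(c_a)\in\K^A$. Choose a nonzero solution, and let $\mathcal S$ be its support. The coefficient of $X^e$ gives $\sum c_aa^{Ri}=0$ for $i\le S$. By Vandermonde's determinant, $|\mathcal S|\ge S+2\gg\alpha$. Define
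\[
 \Phi_E(Y)=\sum_{a\in\mathcal S}c_a(a^R-Y)^E,\qquad \Lambda(Y)=\prod_{a\in\mathcal S}(a^R-Y).
\]

Let $s=\lceil N/(\beta-1)\rceil$. Eventually $s\le2\lambda\alpha/R\le S/2$. Let $P_0$ be the largest power of $p$ not exceeding $S/2$, and put
\[
 E_0=P_0\lfloor(N+s)/P_0\rfloor.
\]

\begin{lemma}\label{lem:vanish}
We have $\Phi_E=0$ identically for $E_0\le E\le N+s$.
\end{lemma}
\begin{proof}
Write $E_0+P_0-1=N+l$. Then $s\le l\le S$. For $b\in B$ and $0\le i\le l$, equations \eqref{eq:split} and \eqref{eq:c} give
\[
 D^{(i)}\Phi_{N+l}(b^R)=(-1)^i\binom{N+l}{i}\sum_ac_a(a-b)^e(a^R-b^R)^{l-i}=0.
\]
Since $(l+1)\beta>N+l$, the polynomial $\Phi_{N+l}$ has more zeros than its degree allows, and it is zero. Now $N+l\equiv-1\pmod{P_0}$, so $\binom{N+l}{i}\equiv(-1)^i\pmod p$ for $0\le i<P_0$. For these $i$ we obtain $\Phi_{N+l-i}=D^{(i)}\Phi_{N+l}=0$.
\end{proof}

If these identities extend far below $N$, we are finished. Otherwise $t$ is close to a multiple of a large power of $p$.

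\begin{lemma}\label{lem:gap}
Either the conclusion of Proposition~\ref{prop} holds, or there are a power $P$ of $p$ and integers $m\ne0$ and $n\ge1$ such that
\begin{equation}\label{eq:gap}
 t+m=Pn,\qquad P/\alpha\to\infty,\qquad -o(\alpha)\le m\le3\lambda\alpha,\qquad n=o(\beta).
\end{equation}
\end{lemma}
\begin{proof}
Put $h=N-E_0$, so that $h\ge-s$. Suppose first that $h\gg\alpha$ on a subsequence. Consider the polynomial
\[
 F(X,Y)=\Lambda(Y)\sum_{a\in\mathcal S}\frac{c_a(a-X)^e}{a^R-Y},
\]
of bidegree at most $(e,\alpha)$. For $a\in\mathcal S$, the polynomial $F(X,a^R)$ is a nonzero multiple of $(a-X)^e$. For $b\in B$, expansion at $Y=b^R$ and \eqref{eq:split} give
\[
 \frac{F(b,Y)}{\Lambda(Y)}=\sum_{i\ge0}(Y-b^R)^i\sum_ac_a(a^R-b^R)^{N-i-1}.
\]
The terms with $i<h$ vanish by Lemma~\ref{lem:vanish}. Thus Lemma~\ref{lem:graph} applies with $(u,v)=(1,R)$ and $\mathcal T=B$, and \eqref{eq:check} holds. As $k\le e<R$, we have $1<p^{-j}\le R\alpha\le t$. This proves the proposition.

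We may therefore suppose that $h\le o(\alpha)$ for every admissible fixed $R$. Put
\[
 P=RP_0,\qquad n=E_0/P_0,\qquad m=e-Rh.
\]
Then $t+m=Pn$, and eventually
\[
 P\ge\frac{R}{3pM}\,\alpha,\qquad -o(\alpha)\le m\le R+Rs\le3\lambda\alpha.
\]
Now let $R$ tend to infinity sufficiently slowly along the sequence. The bounds on $m$ persist, and \eqref{eq:gain} gives $P/\alpha\to\infty$. Since $m=o(t)$, we have $1\le n\le2t/P=o(\beta)$. Finally, $m\ne0$ because $p\nmid t$.
\end{proof}

\section{The case \texorpdfstring{$m>0$}{m>0}}\label{sec:pos}

\begin{lemma}\label{lem:pos}
If \eqref{eq:gap} holds with $m>0$, then the conclusion of Proposition~\ref{prop} holds.
\end{lemma}
\begin{proof}
By \eqref{eq:gap},
\begin{equation}\label{eq:two}
 (a^P-b^P)^n=(a-b)^m\qquad(a\in A,\ b\in B).
\end{equation}

Suppose first that $m<\alpha$. Lagrange interpolation gives a polynomial $F$ of bidegree at most $(n,\alpha-1)$ with $F(X,a)=(a^P-X)^n$ for all $a\in A$. By \eqref{eq:two}, $F(b^P,Y)=(Y-b)^m$ for all $b\in B$. For $i>m$, the coefficient of $Y^i$ in $F$ therefore has $\beta>n$ roots, so it is zero. Apply Lemma~\ref{lem:graph} with $(u,v)=(P,1)$, $\mathcal S=A$, $\mathcal T=B$, $I=n$ and $J=h=m$. Since $g\le m<P$, we have $1<p^j\le Pn\le2t$.

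Now suppose that $m\ge\alpha$. Fix $R$, $(c_a)$ and $\mathcal S$ as at the start of Section~\ref{sec:aux}. Eventually $R$ divides $P$, so $m=e+Rh$ for an integer $h$ with
\[
 \alpha\ll h\le3\lambda\alpha/R\le S.
\]
Put
\[
 F(X,Y)=\Lambda(Y)\sum_{a\in\mathcal S}\frac{c_a(a^P-X)^n}{a^R-Y}.
\]
This polynomial has bidegree at most $(n,\alpha)$, and $F(X,a^R)$ is a nonzero multiple of $(a^P-X)^n$ for $a\in\mathcal S$. For $b\in B$, equation \eqref{eq:two} gives
\[
 \frac{F(b^P,Y)}{\Lambda(Y)}=\sum_{i\ge0}(Y-b^R)^i\sum_ac_a(a-b)^e(a^R-b^R)^{h-i-1}.
\]
The terms with $i<h$ vanish by \eqref{eq:c}. Lemma~\ref{lem:graph} applies with $(u,v)=(P,R)$ and $\mathcal T=B$. Since $Rg\le R\alpha<P$, we again have $1<p^j\le Pn\le2t$.
\end{proof}

\section{Identities with three factors}\label{sec:three}

Two cases remain. In both we shall have an identity
\begin{equation}\label{eq:three}
 (a^\sigma-b^\sigma)^e(a^\tau-b^\tau)^n=(a^\rho-b^\rho)^s\qquad(a\in A,\ b\in B),
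\end{equation}
where $\sigma,\tau,\rho$ are powers of $p$, the integer $e\ge1$ is fixed and prime to $p$, and $1\le s=o(\alpha)$. The letters $e$, $s$, $R$ and $N$ now take new values, as follows.

\smallskip\noindent
\emph{Case} (a): \emph{\eqref{eq:gap} holds with $m<0$.} Then $|m|=o(\alpha)$. Let $\sigma$ be the least power of $p$ greater than $|m|$. Keep $n$ as in \eqref{eq:gap}, and put
\[
 \tau=P,\qquad \rho=1,\qquad e=1,\qquad s=\sigma+m,\qquad \mu=1.
\]

\noindent
\emph{Case} (b): \emph{$t_\infty$ is a positive integer $e$.} Write $t=e+RN$, where $R$ is a power of $p$ that tends to infinity so slowly that $R\le\alpha$ and $R\alpha=o(t)$. Put
\[
 \sigma=1,\qquad \tau=\rho=R,\qquad s=\lfloor\alpha/\sqrt R\rfloor,\qquad n=N+s,\qquad \mu=s+1.
\]
Note that $s=o(N)$ and $N\le\lambda\alpha\beta/R$.

\smallskip
In both cases $\sigma e+\tau n=t+\rho s$, which gives \eqref{eq:three}. In both cases we also have $n=o(\mu\beta)$.

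Let $\mathcal C$ be the space of $c\in\K^A$ with $\sum_ac_aa^{\rho i}=0$ for $0\le i\le s$. By duality, a function on $A$ is orthogonal to $\mathcal C$ exactly when it is a polynomial of degree at most $s$ in $a^\rho$. For $c\in\mathcal C$ define
\[
 F_c(X,Y)=\sum_{a\in A}c_a(a^\sigma-X)^e(a^\tau-Y)^n.
\]
Each $F_c$ has order at least $\mu$ at $(b^\sigma,b^\tau)$ for every $b\in B$. In case (a) this is immediate from \eqref{eq:three}. In case (b), the $i$-th Hasse derivative in $Y$ at that point is a multiple of $\sum_ac_a(a^R-b^R)^{s-i}$, which is zero for $i\le s$.

Let $H$ be the greatest common divisor of the $F_c$, with $H=0$ if they all vanish. By Lemma~\ref{lem:bezout},
\begin{equation}\label{eq:H}
 H(b^\sigma,b^\tau)=0
\end{equation}
for all but at most $2en/\mu=o(\beta)$ elements $b\in B$. Call an element satisfying \eqref{eq:H} \emph{simple} if $\deg_XH=1$ and $H(X,b^\tau)\ne0$, and \emph{multiple} otherwise. On a subsequence, one of these two classes has at least $\beta/3$ elements.

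\begin{lemma}\label{lem:multiple}
If at least $\beta/3$ elements are multiple, the conclusion of Proposition~\ref{prop} holds.
\end{lemma}
\begin{proof}
Let $b$ be multiple. Then $H(X,b^\tau)=0$ or $\deg_XH\ge2$. Hence one of the following statements holds simultaneously for all the polynomials $F_c(X,b^\tau)$: the coefficient of $X^e$ is zero; there is a common root $\xi\ne b^\sigma$; or the derivative at $b^\sigma$ is zero. By \eqref{eq:three},
\[
 F_c(X,b^\tau)=\sum_ac_a(a^\rho-b^\rho)^s\Bigl(\frac{a^\sigma-X}{a^\sigma-b^\sigma}\Bigr)^e.
\]
Since $p\nmid e$, the function $a\mapsto(a^\rho-b^\rho)^s\pi_b(a^\sigma)$ is orthogonal to $\mathcal C$, where $\pi_b(U)$ is respectively
\[
 \frac1{(U-b^\sigma)^e},\qquad \Bigl(\frac{U-\xi}{U-b^\sigma}\Bigr)^e,\qquad\text{or}\qquad \frac1{U-b^\sigma}.
\]
This function therefore equals $T_b(a^\rho)$ for a polynomial $T_b$ of degree at most $s$. Multiply $(V-b^\rho)^s\pi_b(U)-T_b(V)$ by the denominator of $\pi_b$, and call the result $\Theta_b(V,U)$. It has bidegree at most $(s,e)$ and vanishes at $(a^\rho,a^\sigma)$ for all $a\in A$. Moreover, $\Theta_b(V,b^\sigma)$ is a nonzero multiple of $(V-b^\rho)^s$.

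Let $\Theta$ be the greatest common divisor of the $\Theta_b$. By Lemma~\ref{lem:bezout}, the set $\mathcal T$ of $a\in A$ with $\Theta(a^\rho,a^\sigma)=0$ has at least $\alpha-2es$ elements. Apply Lemma~\ref{lem:graph} to $\Theta$, with $(u,v)=(\rho,\sigma)$, $(I,J,h)=(s,e,1)$, and $\mathcal S$ the set of multiple elements.

In case (a) we have $g=1$ and $k\le s<\sigma$, so $1<p^{-j}\le\sigma\le t$. In case (b) we have $g\le e<R$, so $1<p^j\le Rs\le t$.
\end{proof}

\begin{lemma}\label{lem:simple}
If at least $\beta/3$ elements are simple, the conclusion of Proposition~\ref{prop} holds.
\end{lemma}
\begin{proof}
Write $H=H_1(Y)X-H_0(Y)$, where $H_1\ne0$ and $\deg H_0,\deg H_1\le n$. Every $F_c$ vanishes identically under the substitution $X=H_0/H_1$. By duality, there is a polynomial $\Psi(V,Y)$ of bidegree at most $(s,(e+1)n)$ such that
\[
 \Psi(a^\rho,Y)=\bigl(a^\sigma H_1(Y)-H_0(Y)\bigr)^e(a^\tau-Y)^n\qquad(a\in A).
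\]
Thus $\Psi$ has order at least $n$ at each point $(a^\rho,a^\tau)$. If $b$ is simple, then $H_1(b^\tau)\ne0$ and $H_0(b^\tau)=b^\sigma H_1(b^\tau)$. Since $\alpha>s$, equation \eqref{eq:three} gives
\[
 \Psi(V,b^\tau)=H_1(b^\tau)^e(V-b^\rho)^s.
\]
We use Lemma~\ref{lem:graph} with $(u,v)=(\rho,\tau)$, $\mathcal T=A$, and $\mathcal S$ the set of simple elements.

In case (a), apply it to $\Psi$ with $h=n$. Since $k\le s<P$ and $g\le2n$, we have $1<p^{-j}\le2Pn<2t$.

In case (b), first divide $\Psi$ by the highest power of $V-Y$ that divides it. The exponent is at most $s$, so the quotient satisfies the hypotheses with $h=n-s=N$. Then $p^j=k/g$, and $p^{|j|}\le(e+1)n\le t$. If $j=0$, equation \eqref{eq:graph} gives unboundedly many fixed points of $\psi$. As $\psi$ has bounded degree, it is the identity. Then $V-Y$ divides the quotient, which is impossible. Hence $j\ne0$.
\end{proof}

\section{Completion of the proof of Proposition \ref{prop}}

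If $t_\infty$ is a positive integer, we are in case (b) of Section~\ref{sec:three}, and Lemma~\ref{lem:multiple} or Lemma~\ref{lem:simple} applies. Otherwise Lemma~\ref{lem:gap} either proves the proposition or gives \eqref{eq:gap}. In the latter event, pass to a subsequence on which $m$ has constant sign. If $m>0$, use Lemma~\ref{lem:pos}. If $m<0$, we are in case (a) of Section~\ref{sec:three}, and again Lemma~\ref{lem:multiple} or Lemma~\ref{lem:simple} applies. This proves Proposition~\ref{prop}, and with it Theorem~\ref{thm:main}. \qed

\end{document}
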